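# Beyond cycle bases: large conjugacy classes, regular subgroups and canonical forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muzychuk and Ponomarenko showed that the regular cyclic subgroups of a permutation group of degree $n$ can be listed up to conjugacy in polynomial time. We prove that all conjugacy classes with centralizer of order at most $B$ can be listed deterministically in time polynomial in $n$ and $B$. Consequently, the regular subgroups isomorphic to any group with a cyclic subgroup of index $m$ can be listed up to conjugacy in time $n^{O(m)}$. For fixed $m$ we also compute canonical forms of Cayley objects over these groups in polynomial time, without being given their automorphism groups. This covers dihedral groups of every order. In contrast, deciding whether a permutation group has a regular subgroup $C_p^4$ is NP-complete.

## 1. Introduction

Permutation groups are given by generators and act on the right. All algorithms are deterministic. Fixed points count as cycles.

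Let $K\le\mathrm{Sym}(n)$ and let $G$ be a group of order $n$. A *$G$-base* of $K$ is a set of representatives of the conjugacy classes of regular subgroups of $K$ isomorphic to $G$. A *cycle base* is a $C_n$-base. A $G$-base of $\mathrm{Aut}(X)$ describes the inequivalent representations of $X$ as a Cayley object over $G$ [Ba1].

### Previous results

- Muzychuk and Ponomarenko [MP1] find a cycle base of any permutation group in polynomial time. Solvable groups and automorphism groups of graphs had been treated by Evdokimov and Ponomarenko [EP].
- For noncyclic $G$, the Cayley representations of a graph can be found in polynomial time when $G$ is abelian of order $4p$ [NP], or $G=C_p\times C_{p^k}$ with $p\in\{2,3\}$ [Ry].
- A $C_p^3$-base can have superpolynomial size [EMP]. Deciding whether $K$ contains a given cycle type is NP-complete; see [LR].
- Isomorphism of Cayley relational structures and Cayley hypergraphs over cyclic groups is decidable in polynomial time [MP2]. For Cayley digraphs over dihedral groups of square-free order, and some related groups, isomorphism reduces to group automorphisms; see [DoM] and its references. The general bounds for graph isomorphism are quasipolynomial [Ba2, HJ].

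### New results

**Theorem 1.** *Given $K\le\mathrm{Sym}(n)$ and an integer $B\ge1$, one can find in time $(nB)^{O(1)}$ a representative, and its centralizer, for every conjugacy class of elements $x\in K$ with $|C_K(x)|\le B$.*

**Theorem 2.** *Given $K\le\mathrm{Sym}(n)$ and $m\ge1$, one can find in time $n^{O(m)}$:*

1. *representatives of the conjugacy classes of elements of $K$ with at most $m$ cycles;*
2. *a $G$-base of $K$, for any given group $G$ of order $n$ with a cyclic subgroup of index at most $m$.*

The main theorem of [MP1] is the case $m=1$. The case $m=2$ already includes all dihedral and dicyclic groups. The exponent in part 1 is optimal up to a constant factor, since $C_p^m\le\mathrm{Sym}(pm)$ has $(p-1)^m$ classes of elements with $m$ cycles. Random sampling gives an easy Monte Carlo version of Theorem 2; as in [MP1], the difficulty is to be deterministic.

Call a permutation of $n$ points *$m$-balanced* if the greatest common divisor of its cycle lengths is at least $n/m$. Every semiregular permutation with at most $m$ cycles is $m$-balanced.

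A *structure* means an explicitly listed graph, digraph, hypergraph or relational structure, or a linear code over a fixed finite field given by a generator matrix. Isomorphisms of codes are coordinate permutations.

**Theorem 3.** *Fix $m$. Given a structure $X$ on $n$ points and one $m$-balanced automorphism of $X$, one can compute in polynomial time:*

1. *an isomorphism from $X$ to a canonical form that depends only on $m$ and the isomorphism type of $X$;*
2. *a $G$-base of $\mathrm{Aut}(X)$, for any given $G$ as in Theorem 2.*

In particular, isomorphism is decidable in polynomial time for Cayley graphs and hypergraphs over dihedral groups, for bicirculants, and for quasi-cyclic codes of bounded index. The isomorphism tests of [MP2] follow from the case $m=1$. The automorphism is part of the input: unlike [EP, NP, Ry], we do not find a Cayley representation from a bare graph.

**Theorem 4.** *Given a prime $p$ and $K\le\mathrm{Sym}(p^4)$, it is NP-complete to decide whether $K$ has a regular subgroup isomorphic to $C_p^4$. It is also NP-complete to decide whether $K$ has a regular abelian subgroup.*

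Like [MP1], Theorems 1–3 depend on the classification of finite simple groups.

### Algorithmic facts used

**(A1)** Orders, membership, kernels, point stabilizers, images and preimages under homomorphisms, and chief series of permutation groups can be computed in polynomial time. Abelian chief factors are obtained as vector spaces. Nonabelian ones are obtained as direct products of simple permutation groups of polynomial degree. See [Se, §3.1], [KL] and [Lu].

**(A2)** There is an absolute constant $c_0$ such that every nonabelian simple $T\le\mathrm{Sym}(n)$ with $|T|>n^{c_0}$ is alternating or classical. In polynomial time one can then identify $T$ explicitly with $\mathrm{Alt}(k)$, $k\le n$, or with a projective classical group on its natural module $V$, where $|V|=n^{O(1)}$. See [Ka] and [KLM].

**(A3)** Let $\Gamma_c$ be the class of groups whose nonabelian composition factors embed in $\mathrm{Sym}(c)$. For fixed $c$, given a structure $X$ and a permutation group $W\in\Gamma_c$ on its points, one can compute $W\cap\mathrm{Aut}(X)$ in polynomial time. For hypergraphs this is [Mi] together with [BCP]. Relational structures reduce to hypergraphs [MP2, §3]. For codes it is the subspace stabilizer algorithm of [LM].

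## 2. Conjugacy in a coset of a simple group

Fix $B$. For a normal subgroup $A$ of a group and an element $x$ of that group, consider two tasks.

- **List$(x,A)$.** Find a representative $y$, together with $|C_A(y)|$, for every $A$-conjugacy class in $xA$ with $|C_A(y)|\le B$.
- **Conj$(x,y,A)$**, for $y\in xA$. Decide whether $|C_A(x)|\le B$ and, if so, list all $a\in A$ with $x^a=y$.

Each class sought in List has at least $|A|/B$ elements. Therefore

$$\text{at most } B \text{ of the } A\text{-classes in } xA \text{ have centralizer order at most } B. \tag{1}$$

**Proposition 5.** *Let $T\le\mathrm{Sym}(n)$ be nonabelian simple. Both tasks can be solved for $T\trianglelefteq\mathrm{Aut}(T)$ in time $(nB)^{O(1)}$, automorphisms being given on generators.*

For classical groups we use Schmalz's method of subgroup ladders [Sch], in the following form.

**Lemma 6.** *Let $D,L_0,\dots,L_s$ be given subgroups of a permutation group $L_0$. Suppose that, for each $i$, one of $L_i,L_{i+1}$ is contained in the other with index at most $\beta$. Suppose also that $D$ has at most $\beta$ orbits on each coset space $Z_i=L_i\backslash L_0$.*

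*Then, in time polynomial in the degree, $s$ and $\beta$, one can find representatives of the $D$-orbits on $Z_s$ and their stabilizers. Within the same bound one can normalize any $z\in Z_s$, that is, find an element of $D$ taking $z$ to its representative.*

*Proof.* We pass from $Z_i$ to $Z_{i+1}$. Cosets are compared by membership tests.

Suppose $L_{i+1}\le L_i$. For each representative $z\in Z_i$, list its fibre in $Z_{i+1}$, which has at most $\beta$ points. Tabulate orbit representatives, stabilizers and transporting elements for $D_z$ on this fibre. To normalize a point of $Z_{i+1}$, normalize its image in $Z_i$ and then use the table.

Suppose $L_i\le L_{i+1}$. For each representative $z\in Z_i$, with image $\bar z\in Z_{i+1}$, normalize all points in the fibre over $\bar z$. Another representative $w$ occurs among the results exactly when $\bar z$ and $\bar w$ lie in one orbit, and in that case we obtain an element taking $\bar z$ to $\bar w$. Choose new representatives among the $\bar z$ and tabulate these elements. The group $D_{\bar z}$ is generated by $D_z$ and the elements just found that take points of the fibre to $z$. To normalize a point of $Z_{i+1}$, normalize one preimage and then use the table.

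In both cases a normalization at level $i+1$ makes only one call at level $i$. Generating sets are kept short by sifting. The total time is therefore polynomial. ∎

*Proof of Proposition 5.* Let the coset be $\alpha T$. If $|T|\le n^{c_0}$, use exhaustive search. After enlarging $c_0$, we may assume by (A2) that $T=\mathrm{Alt}(k)$ with $k\ge7$, or that $T$ is classical with $d=\dim V\ge20$.

**Alternating groups.** Here $\mathrm{Aut}(T)=\mathrm{Sym}(k)$. A partition with $a_i$ parts equal to $i$ has centralizer order $z=\prod i^{a_i}a_i!$, and deleting a part does not increase $z$. By (1), each $j\le k$ has at most $2B$ partitions with $z\le2B$. They can thus be generated for $j=1,\dots,k$ by adding one part at a time.

For each such partition of $k$ of the correct parity, take a permutation of that type and its conjugate by a transposition. These permutations meet all the required $T$-classes. The at most $2B$ elements of $\mathrm{Sym}(k)$ conjugating one permutation of such a type to another can be listed directly. This solves both tasks.

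**Classical groups: the ladder.** Choose a standard flag $0=V_0<V_1<\dots<V_r$ of totally singular subspaces, where $\dim V_k=k$ and $r=\lfloor d/2\rfloor-3$. In the linear case take any standard flag, put $r=d-3$, and read $V_k^\perp$ as $V$.

Let $P_k$ be the stabilizer of $V_k$ in $T$. Let $Q_k\trianglelefteq P_k$ consist of the elements inducing scalars on $V_k^\perp/V_k$. Then $Q_k\le Q_{k+1}$. Put

$$L_k=\{(a,b)\in P_k^2: ab^{-1}\in Q_k\},\qquad L_k'=\{(a,b)\in(P_k\cap P_{k+1})^2: ab^{-1}\in Q_k\}.$$

The parabolic subgroups have explicit generators and each $Q_k$ is a kernel, so all these groups can be constructed. Our ladder in $T^2$ is

$$T^2=P_0^2,\ (P_0\cap P_1)^2,\ P_1^2,\ \dots,\ P_r^2,\ L_r,\ L'_{r-1},\ L_{r-1},\ \dots,\ L_0',\ L_0 .$$

Consecutive groups are nested, and the indices are $|V|^{O(1)}$ for the following reasons.

- The group $P_k\cap P_{k+1}$ has index at most $|V|$ in both $P_k$ and $P_{k+1}$.
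- Up to scalars, the matrices induced by $Q_{k+1}\cap P_k$ on $V_k^\perp/V_k$ agree with the identity outside one fixed row and one fixed column. Hence $|Q_{k+1}:Q_k|\le|V|^3$.
- Since $\dim V_r^\perp/V_r\le7$, we have $|P_r:Q_r|\le|V|^7$.

The last group $L_0$ is the diagonal of $T^2$. Let $D=\{(t^\alpha,t):t\in T\}$. The map $L_0(a,b)\mapsto\alpha a^{-1}b$ identifies the action of $D$ on $L_0\backslash T^2$ with the conjugation action of $T$ on $\alpha T$. So Lemma 6 solves both tasks, provided $D$ has $|V|^{O(1)}$ orbits at every step.

**Classical groups: the number of orbits.** Write $P=P_k=U\rtimes M$, with unipotent radical $U$ and Levi subgroup $M$. Put
$$H=\{(a,b)\in P^2:ab^{-1}\in U\}.$$
Then $H\le L_k\le P_k^2$. Passing to a subgroup of index $j$ multiplies the number of orbits by at most $j$. It therefore suffices to count the $D$-orbits on $H\backslash T^2$.

For $\psi\in\mathrm{Irr}(M)$, let $R\psi=R_M^T\psi$ be its Harish-Chandra induction: inflate $\psi$ to $P$ and induce to $T$. The permutation character of $T^2$ on $H\backslash T^2$ is $\sum_\psi R\psi\otimes\overline{R\psi}$. By orbit counting and Cauchy–Schwarz, the number of $D$-orbits is

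$$\sum_\psi\frac1{|T|}\sum_{t\in T}R\psi(t^\alpha)\,\overline{R\psi(t)}\ \le\ \sum_\psi\langle R\psi,R\psi\rangle. \tag{2}$$

Let $\mathsf W$ and $\mathsf W_M$ be the Weyl groups of the BN-pairs of $T$ and $M$. We claim that

$$\langle R\psi,R\psi\rangle\le|\mathsf W:\mathsf W_M|. \tag{3}$$

We use standard Harish-Chandra theory [DiM, Ch. 5–6], which applies to $T$ by inflation to its simply connected cover. Choose a Levi subgroup $J\le M$ and a cuspidal $\lambda\in\mathrm{Irr}(J)$ with $e=\langle\psi,R_J^M\lambda\rangle>0$. By transitivity of induction, $R_J^T\lambda-eR\psi$ is a character or zero. Hence
$$e\langle R\psi,R\psi\rangle\le\langle R\psi,R_J^T\lambda\rangle.$$

By the Mackey formula and cuspidality, the right side is a sum of at most $|\mathsf W:\mathsf W_M|$ terms $\langle\psi,R_{J^w}^M\lambda^w\rangle$ with $J^w\le M$. The cuspidal pair below $\psi$ is unique up to conjugacy in $M$, so each term is $0$ or $e$. This proves (3).

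The index in (3) is the size of the $\mathsf W$-orbit of $V_k$. This orbit consists of coordinate subspaces, so the index is at most $2^d\le|V|$.

It remains to bound the class number $\mathrm k(M)$. A simple group of Lie type of untwisted rank $l$ over $\mathbb F_q$ has at most $(6q)^l$ classes [LP]. The group $M$ has at most two nonabelian composition factors, both classical of rank at most $d$. The orders of its abelian composition factors have product $q^{O(1)}$. The inequality $\mathrm k(M)\le \mathrm k(N)\,\mathrm k(M/N)$ for $N\trianglelefteq M$ now gives $\mathrm k(M)=|V|^{O(1)}$. Thus (2) is $|V|^{O(1)}$, as required. ∎

## 3. Proofs of Theorems 1 and 2

We lift classes along a chief series, a familiar strategy in practical algorithms; see [Hu]. Proposition 5 and the bound (1) make the running time polynomial.

**Lemma 7.** *Let $A$ be a minimal normal subgroup of a quotient of $K\le\mathrm{Sym}(n)$. Then List and Conj can be solved for $A$ in time $(nB)^{O(1)}$.*

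*Proof.* For $a,b\in A$ we have $(xb)^a=x\,(a^x)^{-1}ba$.

Suppose $A$ is abelian, and consider the linear map $a\mapsto a-a^x$. Its kernel is the centralizer in $A$ of every element of $xA$. Its cokernel has the same order and parametrizes the classes. Both tasks reduce to linear algebra.

Otherwise $A$ is a product of nonabelian simple groups. The action $b\mapsto(a^x)^{-1}ba$ splits as a direct product over the cycles of $x$ on the factors. Consider a cycle $T,T^x,\dots,T^{x^{l-1}}$. Identify these factors with $T$ by the indicated powers of $x$, and let $\alpha$ be the automorphism of $T$ induced by $x^l$. The action becomes

$$(b_1,\dots,b_l)\mapsto\big((a_l^\alpha)^{-1}b_1a_1,\ a_1^{-1}b_2a_2,\ \dots,\ a_{l-1}^{-1}b_la_l\big).$$

Multiplying the coordinates shows that $a\mapsto a_l$ is a bijection from the elements taking $b$ to $b'$ onto the elements of $T$ conjugating $\alpha b_1\cdots b_l$ to $\alpha b'_1\cdots b'_l$. So Proposition 5 solves both tasks for one cycle.

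Centralizer orders multiply over the cycles. For Conj, take the Cartesian product of the answers when the product of these orders is at most $B$. For List, add one cycle at a time and discard partial tuples whose product of centralizer orders exceeds $B$. By the count in (1), at most $B$ tuples survive each stage. ∎

*Proof of Theorem 1.* Compute a chief series $K=N_0>\dots>N_r=1$. Put $K_i=K/N_i$ and $A_i=N_i/N_{i+1}$. A class of $K_{i+1}$ is at most $|A_i|$ times as large as its image in $K_i$. Hence

$$|C_{K_i}(x)|\le|C_{K_{i+1}}(x)|. \tag{4}$$

First we show how, given $x,y\in K$ and $i$, to decide whether $|C_{K_i}(x)|\le B$ and, if so, to list
$$E_i(x,y)=\{t\in K_i:x^t=y\text{ in }K_i\}.$$

Compute $E_j(x,x)$ and $E_j(x,y)$ successively for $j=0,\dots,i$. Let $t\in K_{j+1}$ be any lift of an element of $E_j(x,y)$. The lifts of that element lying in $E_{j+1}(x,y)$ are the products $ta$, where $a$ is returned by Conj$(x^t,y,A_j)$. Stop if Conj reports a centralizer larger than $B$, or if $|E_{j+1}(x,x)|>B$. By (4), stopping is correct. No list has more than $B^2$ elements.

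Now suppose we have representatives of the classes of $K_i$ with centralizer order at most $B$. There are at most $B$ of them. Lift each to an element $x\in K_{i+1}$ and run List$(x,A_i)$. By (4), the resulting at most $B^2$ elements meet every class of $K_{i+1}$ with centralizer order at most $B$. Use the procedure above to remove duplicates and elements with larger centralizers.

Since $r\le\log_2n!$, the total time is $(nB)^{O(1)}$. The centralizers are the sets $E_r(x,x)$. ∎

*Proof of Theorem 2.* Suppose $x$ has at most $m$ cycles. A bijection carrying $x$ to a given permutation is determined by the images of one point from each cycle of $x$. So there are at most $n^m$ such bijections, and they can be listed. In particular $|C_K(x)|\le n^m$, and part 1 follows from Theorem 1.

For part 2, let $\rho$ be the right regular representation of $G$. Choose $g\in G$ with $|G:\langle g\rangle|\le m$, so that $\rho(g)$ has at most $m$ cycles. For each representative $x$ from part 1, list the bijections $f:G\to\{1,\dots,n\}$ with $\rho(g)^f=x$. Keep those groups $\rho(G)^f$ that lie in $K$.

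Every regular copy of $G$ in $K$ has the form $\rho(G)^f$, and $\rho(g)^f$ is $K$-conjugate to some representative $x$. So our list meets every required class of subgroups.

An element conjugating $\rho(G)^f$ to another listed group sends $x$ to one of the $n$ elements of that group. This leaves at most $n^{m+1}$ permutations to test, so duplicates can be removed in time $n^{O(m)}$. ∎

## 4. Groups containing balanced permutations

In Sections 4 and 5, $m$ is fixed. "Balanced" means $m$-balanced, and "bounded" means bounded in terms of $m$.

A permutation of degree $n$ is balanced exactly when its cycle lengths are proportional to positive integers with sum at most $m$. It then has at most $m$ cycles, each of length at least $n/m$. Its order divides $m!\,n$, and every cycle length is divisible by $n/\gcd(n,m!)$.

If $\Delta$ is a block of an $x$-invariant partition, and the orbit of $\Delta$ under $x$ has length $t$, we call $x_\Delta=x^t|_\Delta$ the *first return* of $x$ to $\Delta$.

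**Lemma 8.** *If $x$ is balanced, then so are its restriction to a nonempty invariant set, its action on an invariant partition into blocks of equal size, and its first return to any such block.*

*Proof.* In the first and third cases, the new cycle lengths are proportional to some of the old ones. In the second, they are proportional to sums of disjoint collections of the old ones. ∎

**Lemma 9.** *Let $P$ be a primitive group of sufficiently large degree $b$ containing a balanced element $x$. Then one of the following holds:*

- *(a) $b$ is prime and $P\le\mathrm{AGL}_1(b)$;*
- *(b) $P\ge\mathrm{Alt}(b)$;*
- *(c) $\mathrm{PSL}_d(q)\le P\le\mathrm{P\Gamma L}_d(q)$, acting on projective points.*

*Proof.* Let $\ell\ge b/m$ be the gcd of the cycle lengths of $x$. It divides both $b$ and $|x|$. Note also that every element of $\mathrm{Sym}(k)$ has order at most $2^{k-1}$.

For a nonabelian simple group $T$, let $\mu(T)$ be the largest element order in $\mathrm{Aut}(T)$, and let $\delta(T)$ be the least index of a proper subgroup of $T$. By [GMPS, Theorem 1.1], for all but finitely many nonalternating $T$,

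$$\mu(T)\le\delta(T),\qquad\text{and}\qquad\mu(T)\le\delta(T)^{3/4}\ \text{ unless } T=\mathrm{PSL}_d(q). \tag{5}$$

For groups of Lie type, the known minimal degrees [GMPS, §3] give $\delta(T)^2/|T|\to0$. Together with the bound above for $\mathrm{Sym}(k)$, this yields

$$\mu(T)^2/|T|\to0\quad\text{as }|T|\to\infty. \tag{6}$$

We now go through the cases of the O'Nan–Scott theorem [DM, Ch. 4].

*Affine type, $b=p^d$.* A $p$-element of $\mathrm{AGL}_d(p)\le\mathrm{GL}_{d+1}(p)$ has order at most $pd$. So $p^d/m\le\ell\le pd$. Either $d=1$, which is (a), or $b$ is bounded.

*Subgroups of $\mathrm{Sym}(a)\wr\mathrm{Sym}(k)$ in product action, with $a\ge5$ and $k\ge2$.* This case includes twisted wreath and compound diagonal types. For some $e\le2^{k-1}$, the element $x^e=(x_1,\dots,x_k)$ lies in the base group. All its cycle lengths are divisible by $\ell'=\ell/\gcd(\ell,e)$.

For each prime power dividing $\ell'$, some $x_i$ has all its cycle lengths divisible by that prime power. Otherwise, choosing an exceptional cycle in every coordinate would give an exceptional cycle of $x^e$. Hence $\ell'$ divides $a$. So $a^k/m\le2^{k-1}a$, which bounds $a$ and $k$.

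*Diagonal type, with socle $T^k$, $k\ge2$, and $b=|T|^{k-1}$.* Since $P$ embeds in $\mathrm{Aut}(T)\wr\mathrm{Sym}(k)$, we have $b/m\le(2\mu(T))^k$. Therefore
$$1\le|T|^{k/2-1}\le m\big(2\mu(T)/|T|^{1/2}\big)^k.$$
By (6), $|T|$ is bounded. Then $60^{k-1}/m\le|x|\le2^{k-1}|\mathrm{Aut}(T)|$ bounds $k$.

*Almost simple type, with socle $T$.* We may assume that $|T|$ is large. Since $\delta(T)\le b\le m\mu(T)$, (5) leaves only alternating and linear groups.

Let $T=\mathrm{Alt}(k)$. Landau's bound on element orders gives $b\le m\exp(O(\sqrt{k\log k}))$. A point stabilizer that is transitive on the $k$ letters has index at least exponential in $k$ [DM, §5.2]. So $P$ acts on $j$-subsets for some $j<k/2$.

If $j\ge2$, then by [LW] the element $x$ has at least as many cycles on $j$-subsets as on pairs. If its cycles on letters have lengths $k_1,\dots,k_s$, it has at least $\sum\lfloor k_i/2\rfloor+\binom s2\ge(k-1)/2$ cycles on pairs. This bounds $k$. Hence $j=1$, which is (b).

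Let $T=\mathrm{PSL}_d(q)$ and $N=(q^d-1)/(q-1)$. By (5), $b\le mN$. For primitive actions other than those on points or hyperplanes, $b/N\to\infty$ as $|T|\to\infty$. For geometric stabilizers this follows from the orders in [KlL, Ch. 4]. Other stabilizers have order at most $\max(q^{3d},(d+2)!)$ by [Li], which suffices for $d\ge5$; for $d\le4$ they are listed in [BHR, Ch. 8]. Up to duality we obtain (c). ∎

**Lemma 10.** *In cases (b) and (c), let $T$ be the socle of $P$, and let $b$ be sufficiently large. There is an $\mathrm{Aut}(T)$-invariant $T$-conjugacy class $\mathcal R$ of proper nontrivial subgroups of $T$ with the following property. If some power of $\theta\in\mathrm{Aut}(T)$ is induced by a balanced element $x\in P$, then $\theta$ normalizes a member of $\mathcal R$.*

*Proof.* In case (b), $\theta\in\mathrm{Sym}(b)$. If $b$ is prime, then $x$ and $\theta$ are $b$-cycles, and we take the Sylow $b$-subgroups.

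If $b$ is composite, fix a prime $p$ dividing $b/\gcd(b,m!)$. All cycle lengths of $x$, and hence of $\theta$, are divisible by $p$. So $\theta$ preserves a partition into $p$ parts of size $b/p$. Take the stabilizers in $T$ of all such partitions. They form one $T$-class, because each such partition is fixed by a transposition.

In case (c), lift $x$ to a semilinear map $\hat x$, whose field automorphism has order $e$. Put $q_0=q^{1/e}$. The linear map $y=\hat x^e$ commutes with $\hat x$, so its minimal polynomial has coefficients in $\mathbb F_{q_0}$. Thus $|\mathbb F_{q_0}[y]|\le q_0^d$, and $|x|\le e(q_0^d-1)/(q_0-1)$. If $e\ge2$, this gives $b/m\le2\sqrt b\log_2b$, which is false for large $b$. So $\hat x$ is linear.

If the characteristic polynomial of $\hat x$ were reducible, there would be a nonzero invariant subspace of dimension at most $d/2$. It would contain at most $\sqrt b$ projective points, whereas every cycle has length at least $b/m$. So $\mathbb F_q[\hat x]$ is a field of order $q^d$.

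Consequently $x$ lies in a unique Singer subgroup of $\mathrm{PGL}_d(q)$, namely $S=\mathbb F_q[\hat x]^\times/\mathbb F_q^\times$. The automorphism $\theta$ permutes the Singer subgroups and centralizes $x$, so it normalizes $S$.

Singer subgroups are conjugate in $\mathrm{PGL}_d(q)$, and $ST=\mathrm{PGL}_d(q)$ because the norm map is surjective. They are therefore conjugate under $T$. Their intersections with $T$ form the required class. ∎

Fix $c=c(m)\ge m\cdot m!$ such that Lemmas 9 and 10 hold for $b>c$.

Say that $H\le K$ *controls* $K$ if every balanced element of $K$ is $K$-conjugate to an element of $H$. This relation is transitive.

A *primitive component* of $H$ is obtained as follows. Take consecutive members $\mathcal B$ and $\mathcal C$ of a maximal chain of block systems on an orbit of $H$, with $\mathcal C$ the finer one. The component is the group induced by the stabilizer of a block $\Delta\in\mathcal B$ on the $\mathcal C$-blocks inside $\Delta$.

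The next result extends an idea of Muzychuk [Mu] for full cycles.

**Proposition 11.** *Suppose $K$ contains a balanced element, and let $H$ be a minimal subgroup controlling $K$. Then every primitive component of $H$ of degree $b>c$ has prime degree and lies in $\mathrm{AGL}_1(b)$.*

*Proof.* Suppose that $\mathcal B,\mathcal C$ give a counterexample $P$. Let $\bar H$ be the group induced by $H$ on $\mathcal C$, and put $\bar n=|\mathcal C|$. Regard $\mathcal B$ as a block system of $\bar H$ with blocks of size $b$.

By Lemma 8, balanced elements of $H$ induce balanced elements of $\bar H$, and $P$ contains a balanced element. So $P$ is in case (b) or (c) of Lemma 9. Let $T$ be its socle, and write $P_\Delta$ and $T_\Delta$ for the corresponding groups on each $\Delta\in\mathcal B$.

A balanced element of $\bar H$ has order at least $\bar n/m$. Its order on $\mathcal B$ is at most $m!\,\bar n/b<\bar n/m$. So the kernel $N$ of $\bar H$ on $\mathcal B$ is nontrivial. By transitivity, $N$ induces a nontrivial normal subgroup of every $P_\Delta$, and this subgroup contains $T_\Delta$.

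Since $P_\Delta/T_\Delta$ is solvable, the last term $S$ of the derived series of $N$ is a subdirect product of the groups $T_\Delta$. Hence $S=S_1\times\dots\times S_k$ with each $S_i\cong T$, and $\bar H$ permutes these factors. On each $\Delta$ exactly one factor acts nontrivially, and it induces $T_\Delta$.

Transfer the class $\mathcal R$ of Lemma 10 to a class $\mathcal R_i$ of subgroups of $S_i$. Because $\mathcal R$ is $\mathrm{Aut}(T)$-invariant, the choice of isomorphism does not matter. So $\bar H$ acts by conjugation on
$$\Sigma=\{R_1\times\dots\times R_k:R_i\in\mathcal R_i\}.$$
The subgroup $S$ is transitive on $\Sigma$, and $|\Sigma|>1$.

We claim that every balanced $x\in\bar H$ fixes a point of $\Sigma$. Suppose $S_i$ has orbit length $u$ under $x$. Choose a block $\Delta$ on which $S_i$ acts nontrivially, and let $t$ be its orbit length under $x$. Then $x^t$ normalizes $S_i$, so $u$ divides $t$.

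Under the isomorphism $S_i\cong T_\Delta$, a power of the automorphism induced by $x^u$ is therefore induced by the balanced element $x_\Delta$. By Lemma 10, $x^u$ normalizes some $R\in\mathcal R_i$. Use $R,R^x,\dots,R^{x^{u-1}}$ on this orbit of factors, and do the same on every other orbit. The resulting product is fixed by $x$, which proves the claim.

It follows that the stabilizer in $H$ of a point of $\Sigma$ is a proper subgroup controlling $H$. It also controls $K$, contradicting minimality. ∎

## 5. Proof of Theorem 3

For full cycles, [MP2] uses one iterated wreath product. We use a polynomial-size family of them.

**Proposition 12.** *Given a balanced $g\in\mathrm{Sym}(n)$, one can construct in polynomial time a list $\mathcal W$ of permutation groups in $\Gamma_c$ with the following property. For every $K\le\mathrm{Sym}(n)$ containing $g$, there is $W\in\mathcal W$ such that $K\cap W$ controls $K$.*

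*Proof.* Let $O$ be a union of cycles of $g$. Consider chains of $g$-invariant partitions $\mathcal B_0=\{O\},\mathcal B_1,\dots,\mathcal B_s$ in which every block of $\mathcal B_{i-1}$ splits into $b_i\ge2$ blocks of $\mathcal B_i$ of equal size, called its *children*.

**Enumerating the chains.** Choose points $\omega_1,\dots,\omega_k$, one from each cycle in $O$; here $k\le m$. Write $[\omega]$ for the block containing $\omega$. An invariant partition is determined by the following data for each $j$:

- the length $t_j$ of the $g$-orbit of $[\omega_j]$;
- the least $h_j$ such that $[\omega_{h_j}]$ belongs to that orbit;
- the residue $u_j$ modulo $t_j$ such that $[\omega_j]=[\omega_{h_j}]^{g^{u_j}}$.

Suppose the partition arises from a known one, with orbit lengths $t_j^0$, by splitting each block into $b$ children. Then $t_j/t_j^0\in\{1,\dots,b\}$. Once $h_j$ is chosen, $u_j$ is determined modulo $t_j^0$. So there are at most $(mb^2)^m\le b^a$ candidates, where $a=m(2+\log_2m)$. They can be listed and tested directly.

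Let $f(N)$ be the number of chains whose last partition has $N$ blocks. Then $f(1)=1$, and for $N>1$,
$$f(N)\le\sum_{b\mid N,\ b\ge2}b^af(N/b).$$
Since $\sum_{b\ge2}b^{-2}<1$, induction gives $f(N)\le N^{a+2}$. So all chains can be listed in polynomial time.

**Constructing the groups.** Keep the chains that end in singletons and in which every $b_i>c$ is prime. At a level with $b_i>c$, the first return of $g$ to a block permutes its children as a balanced permutation of prime degree greater than $m$. This permutation is thus a full cycle. Label the children by $\mathbb F_{b_i}$ so that it becomes $z\mapsto z+1$.

Let $W_O$ consist of the permutations of $O$ that preserve the chain and, at each such level, map the children of every block to the children of its image by an affine map of labels. This is an iterated wreath product of groups $\mathrm{Sym}(b_i)$ with $b_i\le c$ and groups $\mathrm{AGL}_1(b_i)$ with $b_i>c$. It belongs to $\Gamma_c$ and has explicit generators.

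There are at most $m^m$ partitions of the point set into $g$-invariant sets $O$. For each of them, and each choice of retained chains on its parts, put $\prod_O W_O$ into $\mathcal W$.

**Correctness.** Let $g\in K$, and let $H$ be a minimal subgroup controlling $K$. After conjugating $H$ in $K$, we may assume $g\in H$. Choose a maximal chain of block systems on each orbit of $H$. By Proposition 11, these chains were retained.

At a level with $b_i>c$, the component at each block has a unique subgroup of order $b_i$. This subgroup is generated by the first return of $g$, so it is the translation group in our labels. Every element of $H$ carries this subgroup to the corresponding subgroup at the image block. It therefore acts affinely on labels. Hence $H\le\prod_OW_O$. ∎

*Proof of Theorem 3.* Let $g$ be the given automorphism, and put $K=\mathrm{Aut}(X)$. We have no generators for $K$, but we can test membership in it.

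Construct $\mathcal W$ by Proposition 12, and compute each $K\cap W$ by (A3). Apply Theorem 2(1) to these groups and keep the balanced representatives. This gives a polynomial-size set $\mathcal X\subseteq K$ meeting every $K$-class of balanced elements.

For each balanced cycle type $\lambda$, fix a standard permutation $z_\lambda$ of $\{1,\dots,n\}$, with cycles consisting of consecutive integers and arranged by length. Compute
$$\mathcal Y=\{X^f:\ x^f=z_\lambda\text{ for some }x\in\mathcal X\text{ of type }\lambda\}.$$
Each $x$ contributes at most $n^m$ bijections $f$.

We claim that $\mathcal Y$ is the set of all structures on $\{1,\dots,n\}$ that are isomorphic to $X$ and invariant under some $z_\lambda$. Every member of $\mathcal Y$ has these properties. Conversely, suppose $Y=X^f$ is invariant under $z_\lambda$. Then $z_\lambda^{f^{-1}}$ is a balanced element of $K$, so it equals $x^k$ for some $x\in\mathcal X$ and $k\in K$. Thus $x^{kf}=z_\lambda$ and $X^{kf}=Y$.

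So $\mathcal Y$ is nonempty and depends only on $m$ and the isomorphism type of $X$. Output its lexicographically least member, together with a corresponding $f$. Here structures are written as sorted lists, and codes as reduced echelon matrices. This proves part 1.

The proof of Theorem 2(2) uses $K$ only through membership tests and a list meeting all classes of semiregular elements with at most $m$ cycles. Both are available, which proves part 2. ∎

## 6. Proof of Theorem 4

Both problems are in NP, since generators of the subgroup form a certificate. For hardness we use groups of polynomial maps, as [EMP] do for counting. We reduce from positive 1-in-3-SAT, which is NP-complete [Sc].

**A rank-one problem.** Number the variables $2,\dots,s$. Put $e=3(s+1)^2$, and choose a prime $p$ with $2e<p<4e$. Let $\mathcal A$ be the affine space of $s\times s$ matrices $Z$ over $\mathbb F_p$ satisfying
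$$Z_{11}=1,\qquad Z_{1i}=Z_{i1}=Z_{ii}\ \text{ for all } i,\qquad Z_{ii}+Z_{jj}+Z_{kk}=1\ \text{ for each clause }\{i,j,k\}.$$

If $Z=uv^{\mathsf T}\in\mathcal A$, then $Z_{ii}=Z_{ii}^2$, and the diagonal gives a satisfying assignment. Conversely, a satisfying assignment preceded by $1$ gives a vector $u$ with $uu^{\mathsf T}\in\mathcal A$. If $\mathcal A$ is empty, output the trivial group. Assume now that it is nonempty.

**The group.** Work in $\mathbb F_p[x_1,x_2]$. All polynomials below have degree less than $p$, so they are determined by their values. The *exponent* of a monomial means its degree in $x_1$. For $1\le i,j\le s$, put
$$F_i=x_1^{3i}x_2^{e-3i},\qquad G_j=x_1^{3(s+1)j}x_2^{e-3(s+1)j}.$$

Let $J(F,G)=\partial_1F\,\partial_2G-\partial_2F\,\partial_1G$. Then $J(F_i,G_j)$ is a monomial of degree $2e-2$, with exponent $3(i+(s+1)j)-1$ and nonzero coefficient $3e(i-(s+1)j)$. These exponents are distinct, so the linear map
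$$\Phi(Z)=\sum_{i,j}Z_{ij}J(F_i,G_j)$$
is injective.

Let $I$ denote termwise integration in $x_1$. Write $-I\Phi(\mathcal A)=\rho+E$, where $\rho$ is a form of degree $2e-1$ and $E$ is a vector space of such forms. All exponents occurring in $\rho$ and $E$ are divisible by $3$.

Let $\mathcal P_d$ denote the polynomials of degree at most $d$. With $k\in\{1,2\}$, put
$$\mathsf A=\mathcal P_{e-2}+\langle\partial_kF_i\rangle_{k,i},\qquad \mathsf B=\mathcal P_{e-2}+\langle\partial_kG_j\rangle_{k,j},\qquad \mathsf C=\mathcal P_{2e-2}+E.$$

Let $K$ consist of the following permutations of $\mathbb F_p^2\times\mathbb F_p\times\mathbb F_p$:
$$[t,a,b,c]:\ (x,y,z)\mapsto\big(x+t,\ y+a(x),\ z+b(x)y+c(x)\big),$$
where $t=(t_1,t_2)\in\mathbb F_p^2$, $a\in\mathsf A$, $b\in\mathsf B$ and $c\in t_2\rho+\mathsf C$. The product $[t,a,b,c][t',a',b',c']$ equals

$$[\,t+t',\ a+a'(x+t),\ b+b'(x+t),\ c+c'(x+t)+a\,b'(x+t)\,]. \tag{7}$$

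Translations preserve leading forms, and $\deg(ab')\le2e-2$. So $K$ is a group. It is generated by $[(1,0),0,0,0]$, $[(0,1),0,0,\rho]$, and the elements with $t=0$ given by bases of $\mathsf A$, $\mathsf B$ and $\mathsf C$. Thus it can be constructed in polynomial time.

**A regular abelian subgroup gives a solution.** Such a subgroup contains commuting elements $[(1,0),a_1,b_1,c_1]$ and $[(0,1),a_2,b_2,c_2]$. Let $\bar a_k$ and $\bar b_k$ be the homogeneous parts of degree $e-1$, and let $\bar c_k$ be the part of degree $2e-1$.

By (7), commutativity gives $\partial_1\bar a_2=\partial_2\bar a_1$. By Euler's identity, the form $F=(x_1\bar a_1+x_2\bar a_2)/e$ satisfies $\partial_kF=\bar a_k$ for $k=1,2$. Both derivatives have all their exponents in $\{3i-1,\,3i:1\le i\le s\}$. This forces $F=\sum u_iF_i$ for some vector $u$. Similarly $\bar b_k=\partial_kG$ with $G=\sum v_jG_j$.

The terms of degree $2e-2$ in the last coordinate of (7) now give
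$$\partial_1\bar c_2-\partial_2\bar c_1+J(F,G)=0,\qquad\bar c_1\in E,\quad\bar c_2\in\rho+E.$$
Comparing the monomials with exponent $2$ modulo $3$ yields
$$\Phi(uv^{\mathsf T})=J(F,G)=-\partial_1\bar c_2\in\Phi(\mathcal A).$$
Hence $uv^{\mathsf T}\in\mathcal A$.

**A solution gives a regular $C_p^4$.** Suppose $uv^{\mathsf T}\in\mathcal A$. Put $F=\sum u_iF_i$, $G=\sum v_jG_j$ and $H=I(F\,\partial_1G)$. Conjugate the translation group of $\mathbb F_p^4$ by
$$(x,y,z)\mapsto\big(x,\ y+F(x),\ z+G(x)y+H(x)\big).$$
Write $\Delta_tF=F(x+t)-F(x)$. Translation by $(t,\eta,\zeta)$ becomes
$$[\,t,\ \Delta_tF+\eta,\ \Delta_tG,\ \Delta_tH-F\Delta_tG+\eta\,G(x+t)+\zeta\,].$$

The second and third entries lie in $\mathsf A$ and $\mathsf B$. The last entry has degree at most $2e-1$, and its part of that degree is $t_2h$, where $h=\partial_2H-F\,\partial_2G$.

The form $h$ is divisible by $x_1$ and satisfies $\partial_1h=-J(F,G)$. So $h=-I\Phi(uv^{\mathsf T})\in\rho+E$. The conjugated translation group therefore lies in $K$. This proves both assertions of Theorem 4. ∎
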